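\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calP}{\mathscr{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

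\title[Optimal weights for the divergence equation]{Optimal weights and linear solution operators\\ for the divergence equation with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\R^n$ be any open set and $\mu_0$ a finite measure on $\overline\Omega$. We determine exactly when there is an integrable weight $w$ such that, for every $\mu$ of total mass zero with $|\mu|\leq\kappa\mu_0$, the weak Neumann problem for $\diver u=\mu$ has a solution with $|u|\leq\kappa w$. The criterion is the $\mu_0$-integrability of a distance defined by curves which may leave $\Omega$ on a set of zero length. It is strictly weaker than the sufficient condition of Moonens and Russ, whatever measurable cover is used in the latter.

The solution can be taken linear in $\mu$, and we compute the least integral of $w$ allowing this, up to a factor $2n$. The weight can be chosen in $L^p$, $1\leq p\leq\infty$, as soon as each datum separately has a solution in $L^p$ (for $\Omega$ of finite measure). Finally, in the plane, every weight for which the problem is solvable carries a linear solution operator whose norm is bounded by an absolute constant. No such constant exists in higher dimensions.
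\end{abstract}

\maketitle

\section*{Introduction}

Consider an open set $\Omega\subseteq\R^n$ and a finite positive measure $\mu_0$. Can one find a single function $w\in L^1(\Omega)$ such that, whenever $\mu$ has total mass zero and $|\mu|\leq\mu_0$, the problem
\begin{equation}\label{eq.pb}
\left\{\begin{array}{ll}
\diver u=\mu&\text{in }\Omega,\\
u\cdot\nu=0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
has a solution with $|u|\leq w$? If so, how small can $w$ be? Since $\partial\Omega$ has no regularity, \eqref{eq.pb} stands for the identity
\begin{equation}\label{eq.weak}
\int_\Omega u\cdot\nabla\varphi=-\int\varphi\,d\mu\qquad\text{for all }\varphi\in\calD(\R^n):=C_c^\infty(\R^n).
\end{equation}

For the Lebesgue measure on a bounded domain, Dur\'an, Muschietti, Russ and Tchamitchian \cite{DMRT} constructed such a weight when the geodesic distance in $\Omega$ to a point is integrable. Moonens and Russ \cite[Theorem~1.3]{MR} treated all finite measures $\mu_0$ on a bounded domain. Their assumption is that
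\begin{equation}\label{eq.MR}
d_{\hat\Omega}\in L^1(\mu_0)
\end{equation}
for some open set $\hat\Omega\supseteq\Omega$ with $\hat\Omega\setminus\Omega$ Lebesgue negligible, $d_{\hat\Omega}$ being the geodesic distance in $\hat\Omega$ to a point $x_0\in\Omega$. Both papers also contain converse statements, whose proofs use a class of test functions larger than that in \eqref{eq.weak}. Among related results, let us mention those of Phuc and Torres \cite{PT} in $\R^n$, the sufficient conditions of Biliatto, Coacalle and Picon \cite{BCP} for weighted solvability of more general equations, and Irving's description \cite{Irv} of the normal traces of integrable fields on locally uniformly quasiconvex sets. We know of no earlier geometric criterion for the above question which is both necessary and sufficient.

This paper improves the theorem of Moonens and Russ in three ways. First, we replace \eqref{eq.MR} by a necessary and sufficient condition, valid in every open set, and we obtain a sharp bound for $\int w$. Example~\ref{ex.walls} gives a planar domain in which \eqref{eq.MR} fails for every $\hat\Omega$, although a \emph{constant} weight works. Second, we show that the weight can be taken in essentially any function lattice in which the equation is solvable at all, while the solution still depends linearly on $\mu$. In particular we characterize the cases where a bounded weight exists. Third, we prove that requiring linearity costs at most an absolute constant in the plane, whereas the cost is unbounded when $n\geq3$.

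\section{Setting and main results}\label{sec.results}

In all that follows, $n\geq1$, $m$ is the Lebesgue measure, and $\Omega\subseteq\R^n$ is a nonempty open set, possibly unbounded or disconnected. A \emph{domain} is a connected open set. We fix a Borel measure $\mu_0$ on $\overline\Omega$, which by homogeneity we take to be a probability. Mass on $\partial\Omega$ is allowed, and corresponds in \eqref{eq.weak} to a nonzero normal trace. We write $\lambda_B$ for the normalized Lebesgue measure on a ball $B$, and $\mu_A:=\mu_0(\,\cdot\cap A)/\mu_0(A)$ when $\mu_0(A)>0$.

A \emph{weight} is a nonnegative Borel function $w\in L^1(\Omega)$, extended by $0$ to $\R^n$. A \emph{solution} for a finite signed measure $\mu$ is a field $u\in L^1(\Omega,\R^n)$ satisfying \eqref{eq.weak}. A \emph{datum} is a measure $f\mu_0$ with $f$ in
$$
L^\infty_0(\mu_0):=\Big\{f\in L^\infty(\mu_0):\ \int f\,d\mu_0=0\Big\}.
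$$

\begin{Definition}
A weight $w$ is \emph{admissible} if every datum $f\mu_0$ has a solution $u$ with $|u|\leq\|f\|_\infty w$ a.e. It is \emph{linearly admissible} if moreover one can take $u=Tf$, where $T:L_0^\infty(\mu_0)\to L^1(\Omega,\R^n)$ is linear.
\end{Definition}

Let $\Gamma$ be the set of \emph{curves}, that is, of Lipschitz maps $\gamma:[0,1]\to\R^n$. For a Borel function $g\geq0$ we put
$$
l_g(\gamma):=\int_0^1g(\gamma(t))\,|\dot\gamma(t)|\,dt,
$$
so that $l:=l_1$ is the length. The curves which matter here are those in
$$
\Gamma_\Omega:=\{\gamma\in\Gamma:\ l_{\chi_{\R^n\setminus\Omega}}(\gamma)=0\}.
$$
They define a distance on $\R^n$ with values in $[0,+\infty]$, and a mean radius of $\mu_0$:
\begin{gather*}
D_\Omega(x,y):=\inf\{l(\gamma):\ \gamma\in\Gamma_\Omega,\ \gamma(0)=x,\ \gamma(1)=y\},\\
M(\Omega,\mu_0):=\inf_{a\in\R^n}\int D_\Omega(a,y)\,d\mu_0(y).
\end{gather*}
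The measurability of $D_\Omega$ is checked in Section~\ref{sec.rep}. Distances of a similar kind, for curves meeting an exceptional set finitely or countably often, are studied in \cite{LS}. Here is our first result.

\begin{Theorem}\label{thm.main}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $M(\Omega,\mu_0)<+\infty$;
\item[(b)] there is a linearly admissible weight;
\item[(c)] there is an admissible weight;
\item[(d)] there is a weight $w$ such that
\begin{equation}\label{eq.P}\tag{$P_w$}
\inf_{c\in\R}\int|\varphi-c|\,d\mu_0\leq\int_\Omega|\nabla\varphi|\,w\qquad\text{for all }\varphi\in\calD(\R^n);
\end{equation}
\item[(e)] every datum has a solution.
\end{enumerate}
When they hold, one has
\begin{equation}\label{eq.mass}
\frac1{2n}M(\Omega,\mu_0)\leq\inf\{\|w\|_1:\ w\text{ is linearly admissible}\}\leq M(\Omega,\mu_0).
\end{equation}
\end{Theorem}

\begin{Remark}\label{rmk.main}
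Three comments are in order.
\begin{itemize}
\item[(i)] If $\Omega$ is a domain, $\mu_0(\Omega)>0$ and $x_0\in\Omega$, then (a) simply says that $D_\Omega(x_0,\cdot)\in L^1(\mu_0)$, because $D_\Omega$ is finite on $\Omega\times\Omega$.
\item[(ii)] Theorem~\ref{thm.main} contains \cite[Theorem~1.3]{MR}. Indeed, let $\gamma$ join $x_0$ to $y\in\Omega$ in $\hat\Omega$. By Fubini's theorem $\gamma+z\in\Gamma_\Omega$ for almost every small $z$, and two segments of length $|z|$ in $\Omega$ restore the endpoints. Thus $D_\Omega(x_0,y)\leq d_{\hat\Omega}(y)$. The weight can be made positive by adding a positive function with arbitrarily small integral.
\item[(iii)] The constant $1$ on the right of \eqref{eq.mass} is sharp in every $\Omega$, even among admissible weights. If $[x,y]\subseteq\Omega$ and $\mu_0=\frac12(\delta_x+\delta_y)$, then $M(\Omega,\mu_0)=\frac12|x-y|$, and any solution for $\frac12(\delta_x-\delta_y)$ has at least this $L^1$ norm.
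\end{itemize}
\end{Remark}

We next look for weights which are better than integrable. Call \emph{lattice} a linear subspace $X\subseteq L^1(\Omega)$ which contains $\chi_B$ for each ball $B\Subset\Omega$, and contains every measurable $g$ such that $|g|\leq|h|$ a.e.\ for some $h\in X$. No topology on $X$ is needed.

\begin{Theorem}\label{thm.lattice}
Let $X$ be a lattice, and assume that $\mu_0$ is not a Dirac mass. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] every datum has a solution $u$ with $|u|\in X$;
\item[(b)] for some ball $B=B(a,r)\Subset\Omega$, the single measure $\mu_0-\lambda_B$ has a solution $v$ with $|v|\in X$;
\item[(c)] $X$ contains a linearly admissible weight.
\end{enumerate}
For any $B$ and $v$ as in {\rm(b)}, one can take in {\rm(c)} the weight
\begin{equation}\label{eq.explicit}
w:=|v|+\frac{2^{n+1}r}{m(B)}\chi_B.
\end{equation}
\end{Theorem}

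\begin{Corollary}\label{cor.Lp}
Assume $m(\Omega)<+\infty$, and let $1<p\leq\infty$ and $\frac1p+\frac1q=1$. A linearly admissible weight exists in $L^p(\Omega)$ if and only if there is $C>0$ such that
\begin{equation}\label{eq.P1q}
\inf_{c\in\R}\int|\varphi-c|\,d\mu_0\leq C\|\nabla\varphi\|_{L^q(\Omega)}\qquad\text{for all }\varphi\in\calD(\R^n).
\end{equation}
\end{Corollary}

\begin{Example}
Let $\Omega$ be a ball, $n\geq2$, and assume $\mu_0(B(x,r))\leq Cr^{n-1}$ for all $x$ and $r$. The trace inequality of \cite{MZ}, combined with extension and the usual Poincar\'e inequality, gives \eqref{eq.P1q} with $q=1$. Hence \eqref{eq.pb} has a bounded \emph{linear} solution operator $L^\infty_0(\mu_0)\to L^\infty(\Omega,\R^n)$. By contrast, the weight of \cite{MR} dominates $\int_\Omega|x-y|^{1-n}\,d\mu_0(y)$, which is unbounded already when $\mu_0$ is a multiple of $\calH^{n-1}$ on an equatorial disc. Recall also that, for data in $L^n$ on the torus, bounded solutions exist but cannot be produced by a bounded linear operator \cite{BB}.
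\end{Example}

Apply Theorem~\ref{thm.lattice} to $X=wL^\infty(\Omega)$: if $w$ is admissible and locally bounded away from $0$ in $\Omega$, then some multiple $Cw$ is linearly admissible. Whether $C$ can be controlled depends on the dimension. (For $n=1$ solutions are unique, and there is nothing to prove.)

\begin{Theorem}\label{thm.dim}\leavevmode
\begin{enumerate}
\item[(A)] There is an absolute constant $C_0$ such that, if $n=2$ and $w$ is any admissible weight, then $C_0w$ is linearly admissible. In particular, for $n=2$,
$$
\frac1{4C_0}M(\Omega,\mu_0)\leq\inf\{\|w\|_1:\ w\text{ is admissible}\}\leq M(\Omega,\mu_0).
$$
\item[(B)] For every $n\geq3$ and $C>0$, there are a bounded domain $\Omega\subseteq\R^n$, a probability $\mu_0$ on $\Omega$ and an admissible weight $w$ with $M(\Omega,\mu_0)>2nC\|w\|_1$. In particular $Cw$ is not linearly admissible.
\end{enumerate}
\end{Theorem}

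The proofs are organized around probability measures on $\Gamma$, which we call plans. In Section~\ref{sec.rep} we observe that a plan whose two endpoints are \emph{independent} gives a linear solution operator, and we build such a plan when $M(\Omega,\mu_0)$ is finite. Section~\ref{sec.dual} goes the other way and obtains plans from inequalities, by convex duality. In Section~\ref{sec.equiv} we use this to show that two well-chosen data control all the others, which leads to Theorems~\ref{thm.lattice} and~\ref{thm.main}. Theorem~\ref{thm.dim} is proved in Section~\ref{sec.dim}.

\section{A representation formula along random curves}\label{sec.rep}

The aim of this section is the constructive half of Theorem~\ref{thm.main}.

\begin{Proposition}\label{prop.construct}
Let $a\in\R^n$ satisfy $D_\Omega(a,\cdot)\in L^1(\mu_0)$, and let $0<\epsilon<1$. There is a linearly admissible weight $w$ with
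$$
\|w\|_1\leq(1+\epsilon)\Big(\epsilon+\int D_\Omega(a,y)\,d\mu_0(y)\Big).
$$
\end{Proposition}

We first show on an example what is gained by letting curves touch the complement. It is a variant of the slit square in \cite[Example~2.3]{MR}, in which the slits become walls pinched along a Cantor set.

\begin{Example}\label{ex.walls}
Let $K\subseteq[0,1]$ be compact, nowhere dense and of length $|K|>0$. For $k\geq1$ put $h_k:=1/k$ and $a_k:=h_k-h_{k+1}$. Let $I_k:=[0,\frac23]$ for even $k$ and $I_k:=[\frac13,1]$ for odd $k$. Define
$$
W_k:=\big\{(s,t):\ s\in I_k,\ 0\leq t-h_{k+1}\leq\tfrac12a_k\dist(s,K)\big\},\qquad\Omega:=(0,1)^2\setminus\bigcup_{k\geq1}W_k.
$$
This is a bounded domain. Let $\mu_0$ be its normalized Lebesgue measure. The chamber $R_k:=\Omega\cap\{h_{k+1}<t<h_k\}$ contains the strip $S_k:=(0,1)\times J_k$, where $J_k:=(h_k-\frac12a_k,h_k)$.

\emph{Condition \eqref{eq.MR} fails for every cover.} Each $W_k$ is the closure of its interior. Hence any ball centered outside $\Omega$ meets $\R^2\setminus\Omega$ in positive measure, and necessarily $\hat\Omega=\Omega$. A curve in $\Omega$ from $S_1$ to $S_k$ crosses the levels $h_2,\dots,h_k$ alternately in $\{s<\frac13\}$ and in $\{s>\frac23\}$, so its length is at least $(k-2)/3$. As $\sum_kka_k=+\infty$, the geodesic distance is not integrable.

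\emph{A constant weight is linearly admissible.} If $I$ is an interval with $|I|\leq1$ and $J\subseteq I$ has positive measure, smooth functions satisfy
$$
\int_I|\psi|\leq\frac{|I|}{|J|}\int_J|\psi|+\int_I|\psi'|.
$$
Let $\varphi\in\calD(\R^2)$, and let $\psi$ be $\varphi$ minus its mean on $S_1$. We use the above inequality on the vertical sections of $R_k$ with $J=J_k$, then on the horizontal sections of $S_k$ with $J=K\cap(0,1)$. Summing over $k$ gives
$$
\int_\Omega|\psi|\leq\frac2{|K|}\int_{K\times(0,1)}|\psi|+3\int_\Omega|\nabla\varphi|.
$$
Up to a negligible set, $K\times(0,1)$ lies in $\Omega$. The same inequality on its vertical sections, with $J=J_1$, yields
$$
\int_{K\times(0,1)}|\psi|\leq4\int_{S_1}|\psi|+\int_\Omega|\nabla\varphi|.
$$
The Poincar\'e inequality in the rectangle $S_1$ now gives \eqref{eq.P1q} with $q=1$, and Corollary~\ref{cor.Lp} applies.

In particular, the necessity of \eqref{eq.MR} asserted in \cite[Theorem~1.5]{MR} does not hold for solutions in the sense of \eqref{eq.weak} alone. It has to be read with the larger class of test functions of \cite[Section~3]{MR}, which is the one used in its proof.
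\end{Example}

We now set up the notation for the proof. The set $\Gamma$ is $\sigma$-compact, hence Borel, in the Polish space $C([0,1],\R^n)$. Being a limit of difference quotients, $\dot\gamma(t)$ (set equal to $0$ where it does not exist) is a Borel function of $(\gamma,t)$. Therefore each $l_g$ is Borel, and so is $\Gamma_\Omega$. We recall that the projection of a Borel subset of a product of Polish spaces is universally measurable, and that it carries a universally measurable section (theorems of Lusin and of Jankov and von Neumann, \cite[21.10 and 18.1]{Kec}). The sets $\{D_\Omega<t\}$ are such projections, so $D_\Omega$ is universally measurable.

A \emph{plan} is a Borel probability $\pi$ on $\Gamma$. Its \emph{endpoint law} is the law of $(\gamma(0),\gamma(1))$, and it goes \emph{from $\alpha$ to $\beta$} if $\alpha$ and $\beta$ are the two marginals of this law. Its \emph{intensity}, a notion taken from congested transport \cite{CJS}, is the Borel measure $i_\pi$ on $\R^n$ given by
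$$
\int g\,di_\pi=\int l_g\,d\pi\qquad(g\geq0\text{ Borel}).
$$
For a weight $w$ we abbreviate $i_\pi\leq wm$ to $i_\pi\leq w$. In that case $i_\pi(\R^n\setminus\Omega)=0$, so $\pi(\Gamma_\Omega)=1$ and
\begin{equation}\label{eq.Dplan}
\int D_\Omega(\gamma(0),\gamma(1))\,d\pi(\gamma)\leq\int l\,d\pi\leq\|w\|_1.
\end{equation}

\begin{Lemma}\label{lem.field}
Let $\pi$ be a plan and $w$ a weight with $i_\pi\leq w$.
\begin{enumerate}
\item If $\pi$ goes from $\alpha$ to $\beta$, then $\alpha-\beta$ has a solution $u$ with $|u|\leq w$.
\item If the endpoint law of $\pi$ is a product $\mu_0\otimes\beta$, then $w$ is linearly admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $h\in L^\infty(\pi)$, the linear form
$$
\Phi\longmapsto\int h(\gamma)\int_0^1\Phi(\gamma(t))\cdot\dot\gamma(t)\,dt\,d\pi(\gamma)
$$
is bounded in absolute value by $\|h\|_\infty\int|\Phi|w$. By duality in $L^1(wm;\R^n)$, it equals $\int_\Omega Vh\cdot\Phi$ for a unique field $Vh$ with $|Vh|\leq\|h\|_\infty w$. The map $V$ is linear, and for $\varphi\in\calD(\R^n)$
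\begin{equation}\label{eq.V}
\int_\Omega Vh\cdot\nabla\varphi=\int h(\gamma)\,[\varphi(\gamma(1))-\varphi(\gamma(0))]\,d\pi(\gamma).
\end{equation}
Taking $h=1$ proves (1). For (2), let $Tf:=Vh$ with $h(\gamma):=f(\gamma(0))$. The right-hand side of \eqref{eq.V} becomes $\int f\,d\mu_0\int\varphi\,d\beta-\int\varphi f\,d\mu_0$, and its first term vanishes when $f\in L_0^\infty(\mu_0)$.
\end{proof}

The second lemma spreads each curve over a thin tube. This device goes back to Bogovskii \cite{Bog}, and to \cite{ADM,DMRT} for tubes of variable width. What we add is that the tube may collapse on any set of zero length.

\begin{Lemma}\label{lem.tube}
Let $\pi_0$ be a plan with $\pi_0(\Gamma_\Omega)=1$ and $\int l\,d\pi_0<+\infty$, and let $0<\epsilon<1$. There are a plan $\pi$ with the same endpoint law and a weight $w$ such that $i_\pi=wm$ and $\|w\|_1\leq(1+\epsilon)\int l\,d\pi_0$.
\end{Lemma}

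\begin{proof}
For $\gamma\in\Gamma$ and $z\in B_1:=B(0,1)$, put
$$
\rho_\gamma(t):=\dist\big(\gamma(t),(\R^n\setminus\Omega)\cup\{\gamma(0),\gamma(1)\}\big),\qquad\gamma_z(t):=\gamma(t)+\epsilon\rho_\gamma(t)z.
$$
The curve $\gamma_z$ has the same endpoints as $\gamma$, depends continuously on $(\gamma,z)$, and satisfies $|\dot\gamma_z|\leq(1+\epsilon)|\dot\gamma|$ a.e. Let $\pi$ be the image of $\pi_0\otimes\lambda_{B_1}$ under $(\gamma,z)\mapsto\gamma_z$. For a Borel set $E\subseteq\R^n$, Fubini's theorem gives
$$
i_\pi(E)\leq(1+\epsilon)\int\!\!\int_0^1\lambda_{B_1}(\{z:\gamma_z(t)\in E\})\,|\dot\gamma(t)|\,dt\,d\pi_0(\gamma).
$$
Taking $E=\R^n$ bounds the total mass. Suppose now that $m(E\cap\Omega)=0$, and let $\gamma\in\Gamma_\Omega$. If $\rho_\gamma(t)>0$, then $\gamma_z(t)$ is uniformly distributed in a ball contained in $\Omega$, so the first factor of the integrand vanishes. If $\rho_\gamma(t)=0$, then $\gamma(t)$ lies outside $\Omega$ or equals $\gamma(0)$ or $\gamma(1)$. At almost every such $t$ we have $\dot\gamma(t)=0$, by the definition of $\Gamma_\Omega$ and because the derivative of a Lipschitz map vanishes a.e.\ on each level set. Hence $i_\pi(E)=0$, and the Radon--Nikodym theorem provides $w$.
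\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.construct}]
For each integer $j\geq1$, the Borel set
$$
\{(y,\gamma):\ \gamma\in\Gamma_\Omega,\ \gamma(0)=y,\ \gamma(1)=a,\ l(\gamma)<j\epsilon\}
$$
has a universally measurable section over $\{D_\Omega(a,\cdot)<j\epsilon\}$. We use this section on $\{(j-1)\epsilon\leq D_\Omega(a,\cdot)<j\epsilon\}$. We thus obtain a measurable map $y\mapsto\gamma^y\in\Gamma_\Omega$, defined $\mu_0$-a.e., where $\gamma^y$ joins $y$ to $a$ and $l(\gamma^y)\leq D_\Omega(a,y)+\epsilon$. The image of $\mu_0$ under this map is a plan with endpoint law $\mu_0\otimes\delta_a$. It remains to apply Lemma~\ref{lem.tube} and then Lemma~\ref{lem.field}(2).
\end{proof}

\begin{Remark}
The solutions given by Lemma~\ref{lem.field} satisfy \eqref{eq.weak} for every bounded Borel function $\varphi$ which is Lipschitz for $D_\Omega$. Indeed, such a $\varphi$ is differentiable a.e.\ in $\Omega$, hence $i_\pi$-a.e., with bounded gradient. For $\pi$-a.e.\ $\gamma$, the function $\varphi\circ\gamma$ is then Lipschitz, with derivative $\nabla\varphi(\gamma)\cdot\dot\gamma$ a.e.\ on $\{\dot\gamma\neq0\}$ and $0$ a.e.\ elsewhere. So \eqref{eq.V} still holds.
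\end{Remark}

\section{Recovering plans from inequalities}\label{sec.dual}

Let $\calG$ be the convex set of all functions $g=c+\zeta$, with $c>0$ a constant and $0\leq\zeta\in\calD(\R^n)$. For $g\in\calG$, let $d_g(x,y)$ be the infimum of $l_g$ over \emph{all} curves from $x$ to $y$. This is the distance of the complete Riemannian metric $g^2|dx|^2$ on $\R^n$. It is geodesic and bi-Lipschitz equivalent to the Euclidean distance. A function $\psi$ which is $1$-Lipschitz for $d_g$ satisfies $|\nabla\psi|\leq g$ a.e. Finally $l_g$ is the length associated with $d_g$, so it extends to a lower semicontinuous function on $C([0,1],\R^n)$.

The next lemma is a continuous form of the duality between multicommodity flows and metrics on a graph (see \cite{LR}). Measures on curves were obtained from Poincar\'e inequalities by related duality arguments in \cite{DEKS,FO}.

\begin{Lemma}\label{lem.dual}
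Let $w$ be a weight, and let $\Sigma$ be a convex set of Borel probabilities on $\R^n\times\R^n$, compact for narrow convergence. Assume that
$$
\inf_{\sigma\in\Sigma}\int d_g\,d\sigma\leq\int gw\qquad\text{for all }g\in\calG.
$$
Then there is a plan $\pi$ with endpoint law in $\Sigma$ and $i_\pi\leq w$.
\end{Lemma}

\begin{proof}
Let $\calP$ be the convex set of plans with endpoint law in $\Sigma$ which are carried by curves of constant speed and satisfy $\int l\,d\pi<+\infty$. Put $F(\pi,g):=\int l_g\,d\pi-\int gw$. This is affine in $\pi$ and linear in $g$.

\begin{Claim}\label{claim.inf}
For every $g\in\calG$ one has $\inf_{\pi\in\calP}F(\pi,g)\leq0$.
\end{Claim}

As $g$ is uniformly continuous, $d_g(x,y)$ can be computed using only polygonal lines whose intermediate vertices are in $\Q^n$. Enumerate the finite sequences of points of $\Q^n$. Given $\epsilon>0$, assign to $(x,y)$ the first corresponding line, run at constant speed, for which $l_g<d_g(x,y)+\epsilon$. This defines a Borel map. If $\sigma\in\Sigma$ satisfies $\int d_g\,d\sigma\leq\int gw+\epsilon$, its image $\pi$ satisfies $F(\pi,g)\leq2\epsilon$. Moreover $\pi\in\calP$, since $\inf g>0$. The claim follows.

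Choose $g_1=1,g_2,g_3,\dots$ in $\calG$ so that every nonnegative function in $C_c(\R^n)$ is a uniform limit of some of the $g_j$. For each $N\geq1$, the convex set $\{(F(\pi,g_j))_{j\leq N}:\pi\in\calP\}$ meets $(-\infty,1/N)^N$. Otherwise a separating hyperplane would give numbers $t_j\geq0$ with sum $1$ such that $F(\pi,\sum_jt_jg_j)\geq1/N$ for all $\pi\in\calP$, against Claim~\ref{claim.inf}. We may thus pick $\pi_N\in\calP$ with $F(\pi_N,g_j)<1/N$ for $j\leq N$.

The case $j=1$ gives $\int\Lip(\gamma)\,d\pi_N\leq\|w\|_1+1$. The family $\Sigma$ is tight, and the sets $\{\gamma:|\gamma(0)|\leq R,\ \Lip(\gamma)\leq R\}$ are compact subsets of $\Gamma$. By Prokhorov's theorem, a subsequence of $(\pi_N)$ converges narrowly to a plan $\pi$, whose endpoint law is in $\Sigma$. By lower semicontinuity, $\int g_j\,di_\pi\leq\int g_jw$ for all $j$. In particular $i_\pi$ is finite, so the inequality extends to all nonnegative functions in $C_c(\R^n)$. This means that $i_\pi\leq w$.
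\end{proof}

We will need the following approximation. Let $\psi$ be bounded and Lipschitz on $\R^n$. Mollify it at scale $1/k$ and multiply by $\zeta(\cdot/k)$, where $\zeta\in\calD(\R^n)$ equals $1$ near $0$. This gives $\varphi_k\in\calD(\R^n)$ with
\begin{equation}\label{eq.approx}
\varphi_k\to\psi\text{ everywhere},\quad\nabla\varphi_k\to\nabla\psi\text{ a.e.},\quad\sup_k\big(\|\varphi_k\|_\infty+\|\nabla\varphi_k\|_\infty\big)<+\infty.
\end{equation}

In the statement below, the implication (i)$\Rightarrow$(iii) is a form of Smirnov's decomposition theorem \cite{Smi} (see also \cite{BP}). We include the short deduction from Lemma~\ref{lem.dual}.

\begin{Lemma}\label{lem.super}
Let $\alpha,\beta$ be Borel probabilities on $\R^n$ and let $w$ be a weight. The following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha-\beta$ has a solution $u$ with $|u|\leq w$;
\item[(ii)] $\int\varphi\,d(\alpha-\beta)\leq\int|\nabla\varphi|w$ for all $\varphi\in\calD(\R^n)$;
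\item[(iii)] there is a plan $\pi$ from $\alpha$ to $\beta$ with $i_\pi\leq w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Lemma~\ref{lem.field}. Assume (ii). By \eqref{eq.approx} it holds for bounded Lipschitz functions. The set $\Sigma$ of probabilities with marginals $\alpha$ and $\beta$ is convex and narrowly compact. For $g\in\calG$, the Kantorovich--Rubinstein theorem \cite[Theorem~1.14]{Vil} states that
$$
\inf_{\sigma\in\Sigma}\int d_g\,d\sigma=\sup\Big\{\int\psi\,d(\alpha-\beta):\ \psi\text{ bounded and $1$-Lipschitz for }d_g\Big\}.
$$
The supremum is at most $\int gw$, so Lemma~\ref{lem.dual} gives (iii).
\end{proof}

We also record the usual duality with the Poincar\'e inequality; compare \cite[Section~3.1]{DMRT} and \cite[Section~4]{MR}.

\begin{Lemma}\label{lem.P}
A weight $w$ is admissible if and only if \eqref{eq.P} holds.
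\end{Lemma}

\begin{proof}
The dual of $L^1(\mu_0)/\R$ is $L_0^\infty(\mu_0)$. Hence \eqref{eq.P} says that $\int\varphi f\,d\mu_0\leq\|f\|_\infty\int|\nabla\varphi|w$ for all $f\in L_0^\infty(\mu_0)$ and $\varphi\in\calD(\R^n)$. Every nonzero datum is a positive multiple of a difference of two probabilities, so the equivalence of (i) and (ii) in Lemma~\ref{lem.super} concludes.
\end{proof}

\section{Equivalence between solvability and linear solvability}\label{sec.equiv}

\begin{proof}[Proof of Theorem~\ref{thm.lattice}]
By the definition of a lattice, (c) implies (a).

Assume (b). Lemma~\ref{lem.super} gives a plan $\pi$ from $\mu_0$ to $\lambda_B$ with $i_\pi\leq|v|$. Its endpoints need not be independent, and we correct this inside $B$. Let $\pi'$ be the image of $\pi\otimes\lambda_B$ under the map which sends $(\gamma,z)$ to $\gamma$ followed by the segment $[\gamma(1),z]$. The endpoint law of $\pi'$ is $\mu_0\otimes\lambda_B$. For a Borel set $E$,
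$$
i_{\pi'}(E)\leq i_\pi(E)+2r\int_0^1(\lambda_B\otimes\lambda_B)\big(\{(y,z):(1-t)y+tz\in E\}\big)\,dt.
$$
The point $(1-t)y+tz$ lies in $B$, and one of the coefficients $t$, $1-t$ is at least $\frac12$. Integrating first in the corresponding variable, we bound the integrand by $2^nm(E\cap B)/m(B)$. So $i_{\pi'}\leq w$ for the weight $w\in X$ in \eqref{eq.explicit}, and Lemma~\ref{lem.field}(2) gives (c).

Assume finally (a). We shall use it for two data only. As $\mu_0$ is not a Dirac mass, there is a Borel set $A$ with $0<\mu_0(A)<1$. Let $u_1$ be a solution for the datum $\mu_0-\mu_A$ with $w_1:=|u_1|\in X$, and let $\pi$ be a plan from $\mu_0$ to $\mu_A$ with $i_\pi\leq w_1$. Since $\mu_A\neq\mu_0$, we have $i_\pi\neq0$. Hence there are a ball $B\Subset\Omega$ and an integer $j$ such that $E:=B\cap\{w_1\leq j\}$ satisfies $i_\pi(E)>0$. Choose $\tau>0$ such that
$$
\Gamma':=\{\gamma:\ l_{\chi_E}(\gamma)\geq\tau\}
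$$
has measure $\theta:=\pi(\Gamma')>0$. Let $\alpha$ be the law of $\gamma(0)$ under $\pi(\,\cdot\cap\Gamma')/\theta$. Then $\alpha\leq\mu_0/\theta$, so $\mu_0-\alpha$ is a datum. Let $u_2$ be a solution for it with $|u_2|\in X$.

Fix $\varphi\in\calD(\R^n)$ and put $\psi:=\varphi-\int\varphi\,d\lambda_B$. For every curve and every $t$, one has $|\psi(\gamma(0))|\leq|\psi(\gamma(t))|+l_{|\nabla\varphi|}(\gamma)$. For $\gamma\in\Gamma'$ we average this against $\chi_E(\gamma(t))|\dot\gamma(t)|\,dt$ and get
$$
|\psi(\gamma(0))|\leq\frac1\tau\,l_{|\psi|\chi_E}(\gamma)+l_{|\nabla\varphi|}(\gamma).
$$
We integrate over $\Gamma'$, recalling that $i_\pi\leq w_1$ and that $w_1\leq j$ on $E$. With the Poincar\'e inequality in $B$, this yields
$$
\theta\int|\psi|\,d\alpha\leq\frac j\tau\int_B|\psi|+\int|\nabla\varphi|w_1\leq\int|\nabla\varphi|\,(C\chi_B+w_1),
$$
where $C$ does not depend on $\varphi$. Consequently
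$$
\int\varphi\,d(\mu_0-\lambda_B)=\int\varphi\,d(\mu_0-\alpha)+\int\psi\,d\alpha\leq\int|\nabla\varphi|\Big(|u_2|+\frac{C\chi_B+w_1}\theta\Big).
$$
The weight in parentheses belongs to $X$, and (b) follows from Lemma~\ref{lem.super}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.Lp}]
If $\mu_0$ is a Dirac mass both conditions hold trivially, so assume it is not. An admissible weight in $L^p(\Omega)$ gives \eqref{eq.P1q} by Lemma~\ref{lem.P} and H\"older's inequality. Conversely, assume \eqref{eq.P1q} and let $\mu$ be a datum. Then $\nabla\varphi|_\Omega\mapsto-\int\varphi\,d\mu$ is a well-defined bounded linear form on a subspace of $L^q(\Omega,\R^n)$. As $q<\infty$, the Hahn--Banach theorem provides a solution in $L^p(\Omega,\R^n)$. We conclude by Theorem~\ref{thm.lattice} with $X=L^p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Write $M:=M(\Omega,\mu_0)$. If $\mu_0$ is a Dirac mass, then $M=0$, the only datum is $0$, and there is nothing to prove. We exclude this case.

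Proposition~\ref{prop.construct} shows that (a) implies (b), and gives the upper bound in \eqref{eq.mass}. The implications (b)$\Rightarrow$(c)$\Rightarrow$(e) are trivial, and (c)$\Leftrightarrow$(d) by Lemma~\ref{lem.P}. Assume (e). By Theorem~\ref{thm.lattice} with $X=L^1(\Omega)$, there is a solution $v$ for $\mu_0-\lambda_B$, for some ball $B=B(a,r)\Subset\Omega$. Lemma~\ref{lem.super}, inequality \eqref{eq.Dplan} and the triangle inequality give
$$
\int D_\Omega(a,y)\,d\mu_0(y)\leq r+\|v\|_1<+\infty,
$$
which is (a).

It remains to prove the lower bound in \eqref{eq.mass}. Let $w$ be linearly admissible, with operator $T$, and let $\epsilon>0$. By what precedes, $\mu_0$-a.e.\ $y$ is joined to a point of $\Omega$ by a curve in $\Gamma_\Omega$. Every initial arc of positive length of this curve meets $\Omega$, so $D_\Omega(q,y)<\epsilon$ for some $q\in\Omega\cap\Q^n$. We can therefore find at most countably many disjoint Borel sets $A_i$ and points $q_i$ such that
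$$
\mu_0(A_i)>0,\qquad\sum_i\mu_0(A_i)=1,\qquad D_\Omega(q_i,\cdot)<\epsilon\ \text{ on }A_i.
$$
Let $f_i:=\chi_{A_i}-\mu_0(A_i)$ and $u_i:=Tf_i$. Then $u_i/\mu_0(A_i)$ is a solution for $\mu_{A_i}-\mu_0$. By Lemma~\ref{lem.super} and \eqref{eq.Dplan},
$$
M\leq\int D_\Omega(q_i,y)\,d\mu_0(y)\leq\epsilon+\frac{\|u_i\|_1}{\mu_0(A_i)}.
$$
Multiplying by $\mu_0(A_i)$ and summing, we get $M\leq\epsilon+\sum_i\|u_i\|_1$.

Now every finite sum $\sum_i\pm f_i$ is bounded by $2$ in absolute value. By linearity, at almost every point one has $|\sum_i\pm u_i|\leq2w$ for all such sums simultaneously. At such a point, choosing the signs of the $k$-th components $u_i^k$ gives $\sum_i|u_i^k|\leq2w$ for each $k$, whence $\sum_i|u_i|\leq2nw$. Thus $M\leq\epsilon+2n\|w\|_1$, and we let $\epsilon\to0$.
\end{proof}

\section{The role of the dimension}\label{sec.dim}

Theorem~\ref{thm.dim} has a discrete model. For uniform multicommodity flows, the gap between flows and cuts is bounded on planar graphs (Klein, Plotkin and Rao \cite{KPR}) and unbounded on expanders (Leighton and Rao \cite{LR}). The next lemma is the counterpart, for the distances $d_g$, of Rabinovich's theorem \cite{Rab} that planar graph metrics embed in the line with bounded average distortion. We deduce it from the following theorem of J\o rgensen and Lang \cite[Theorem~2]{JL}, which builds on work of Fujiwara and Papasoglu.

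\begin{quote}
\emph{There is an absolute constant $c_0$ with the following property. For every $s>0$, any geodesic metric space admitting a continuous injection into $\R^2$ has a cover by sets of diameter at most $c_0s$, such that each closed ball of radius $s$ meets at most three of these sets.}
\end{quote}

\begin{Lemma}\label{lem.planar}
Let $n=2$, $g\in\calG$ and $L>0$. Assume that
\begin{equation}\label{eq.conc}
\iint|\psi(x)-\psi(y)|\,d\mu_0(x)\,d\mu_0(y)\leq2L
\end{equation}
for all bounded $\psi$ which are $1$-Lipschitz for $d_g$. Then $\int d_g\,d(\mu_0\otimes\mu_0)\leq C_0L$, where $C_0:=48c_0+52$.
\end{Lemma}

\begin{proof}
Put $s:=24L$ and $R:=(c_0+1)s$. Let $(U_i)$ be a cover of $(\R^2,d_g)$ by nonempty sets as in the quoted theorem. It is countable, by separability. The functions $\psi_i:=(s-d_g(\cdot,U_i))_+$ are $1$-Lipschitz for $d_g$, and at most three of them are nonzero at any point. For any signs $\xi_i=\pm1$, the function $\psi:=\sum_i\xi_i\psi_i$ is therefore bounded and $6$-Lipschitz.

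Take the signs independent and uniformly distributed. If $d_g(x,y)>R$ and $x\in U_i$, then $\psi_i(x)=s$ and $\psi_i(y)=0$. Averaging first over $\xi_i$, we see that the expectation of $|\psi(x)-\psi(y)|$ is at least $s$. By \eqref{eq.conc} and Fubini's theorem,
$$
(\mu_0\otimes\mu_0)(\{d_g>R\})\leq\frac{12L}s=\frac12.
$$
So there is a point $a$ such that $Z:=\{d_g(a,\cdot)\leq R\}$ satisfies $\mu_0(Z)\geq\frac12$.

For $k\geq1$, the function $\phi_k:=\min(k,(d_g(a,\cdot)-R)_+)$ vanishes on $Z$. Applying \eqref{eq.conc} to it gives
$$
\int\phi_k\,d\mu_0\leq2\mu_0(Z)\int\phi_k\,d\mu_0\leq2L.
$$
Letting $k\to\infty$, we get $\int d_g(a,\cdot)\,d\mu_0\leq R+2L$. By the triangle inequality, $\int d_g\,d(\mu_0\otimes\mu_0)\leq2R+4L=C_0L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dim}{\rm(A)}]
Let $w$ be admissible. By Lemma~\ref{lem.P} and \eqref{eq.approx}, inequality \eqref{eq.P} holds for bounded Lipschitz functions. Hence \eqref{eq.conc} holds for every $g\in\calG$ and every $L>\int gw$. By Lemma~\ref{lem.planar}, we may apply Lemma~\ref{lem.dual} to $\Sigma=\{\mu_0\otimes\mu_0\}$ and to the weight $C_0w$. We obtain a plan with endpoint law $\mu_0\otimes\mu_0$ and intensity at most $C_0w$. By Lemma~\ref{lem.field}(2), $C_0w$ is linearly admissible. The two-sided estimate then follows from Theorem~\ref{thm.main}.
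\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dim}{\rm(B)}]
We use the existence of expanders (see \cite{HLW}): there are $h>0$ and $3$-regular graphs $G$, with an arbitrarily large number $N$ of vertices, in which every set of $k\leq N/2$ vertices is joined to its complement by at least $hk$ edges. Applying this to the level sets of a function $\phi$ above and below a median $c$, one gets
\begin{equation}\label{eq.expander}
\sum_v|\phi(v)-c|\leq\frac1h\sum_{e=\{v,v'\}}|\phi(v)-\phi(v')|,
\end{equation}
the sums running over vertices and over edges respectively. Let $d_G$ be the graph distance.

Fix $b\in\R^n$ with $|b|=3$. Choose a point $p_v\in B(0,1)$ for each vertex and a point $q_e\in B(b,1)$ for each edge, so that any four of all these points are affinely independent. This is possible because $n\geq3$. The segments $[p_v,q_e]$, $v\in e$, have lengths between $1$ and $5$, and meet only at common endpoints. Let $S$ be their union. Every curve in $S$ from $p_v$ to $p_{v'}$ has length at least $2d_G(v,v')$.

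Let $\Omega$ be the open $\eta$-neighborhood of $S$, a bounded domain, and let $\mu_0:=\frac1N\sum_v\delta_{p_v}$. For $\eta$ small enough,
$$
D_\Omega(p_v,p_{v'})\geq d_G(v,v')\qquad\text{for all }v,v'.
$$
Indeed, nonconstant curves in $\Gamma_\Omega$ stay in $\overline\Omega$. If the inequality failed for some pair $v\neq v'$ along a sequence $\eta\to0$, the Arzel\`a--Ascoli theorem would produce a curve in $S$ from $p_v$ to $p_{v'}$ of length at most $d_G(v,v')$, which is impossible. Fix such an $\eta$. A ball of radius $t\geq0$ in $G$ has at most $3\cdot2^t$ vertices. For $N\geq6$ it follows that
$$
2M(\Omega,\mu_0)\geq\int D_\Omega\,d(\mu_0\otimes\mu_0)\geq\frac1{N^2}\sum_{v,v'}d_G(v,v')\geq\frac12\log_2\frac N6.
$$

For each edge $e=\{v,v'\}$, apply Lemma~\ref{lem.tube} with $\epsilon=\frac1{10}$ to the plan carried by the single broken line $p_vq_ep_{v'}$. By Lemma~\ref{lem.super}, the resulting weight $w_e$ satisfies
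$$
\|w_e\|_1\leq11\qquad\text{and}\qquad|\varphi(p_v)-\varphi(p_{v'})|\leq\int|\nabla\varphi|w_e\quad\text{for all }\varphi\in\calD(\R^n).
$$
By \eqref{eq.expander}, the weight $w:=\frac1{hN}\sum_ew_e$ satisfies \eqref{eq.P}, so it is admissible. There are $3N/2$ edges, hence $\|w\|_1\leq33/(2h)$. For large $N$ we get $M(\Omega,\mu_0)>2nC\|w\|_1$, and \eqref{eq.mass} shows that $Cw$ is not linearly admissible.
\end{proof}

\end{document}
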